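\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Leading Gromov--Witten Invariants of Local Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Wang and Yang on the leading terms of the Gromov--Witten
series of local $\bP^2$, and extend it to all toric Fano surfaces.
This gives a formula for the degree $d$ Gopakumar--Vafa invariants of local $\bP^2$
in every genus within $d^2/4$ of the maximal one.
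\end{abstract}
\maketitle

\section{Introduction}

The Gopakumar--Vafa invariants $n^g_d$ of local $\bP^2$ vanish above the genus
$g(d)=(d-1)(d-2)/2$ of a smooth plane curve, and they show a regular pattern near that genus.
Katz, Klemm and Vafa \cite{KKV} related $n_d^{g(d)-\delta}$ for small $\delta$ to
Hilbert schemes of points.
Once $\delta$ reaches $d-1$, reducible curves begin to contribute corrections.
Guo and Zhou \cite{GZ} found a formula containing the first correction, valid for
$\delta\le 2d-5$. Recently Wang and Yang \cite{WY} reached $\delta\le 3d-1$ for $d\ge16$.

Both results come from the series $I(d)$ of disconnected Gromov--Witten invariants of degree $d$.
This is a rational function of $q=e^{\sqrt{-1}\lambda}$, where $\lambda$ is the genus parameter.
Expand it in $y=q^{-1}$ and put
$$\cI(d)=(-1)^dy^{d(d-3)/2}I(d),\qquad
E=\prod_{k\ge1}(1-y^k),\qquad G=\sum_{k\ge1}\frac{ky^k}{1-y^k}.$$
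Wang and Yang \cite[\S1.2]{WY} conjectured that for every $k$,
\begin{equation}\label{eqn:WY}
\cI(d)\equiv\frac1{E^3}\sum_{a=0}^{k-1}y^{a(d+3-a)}
\left[\binom{d-a+2}{2}+3a-3G\right]\cI(a) \pmod{y^{k(d+3-k)}}.
\end{equation}
They proved this for $k\le3$ by evaluating the relevant topological vertices one at a time.
They also raised the problem of finding such formulas for other toric geometries.

We prove (\ref{eqn:WY}) for all $d$ and $k$ (Theorem \ref{thm:P2}).
We then establish the analogous formula for every toric Fano surface, in a range which grows
quadratically along every ample ray (Theorem \ref{thm:S}).
For the Gopakumar--Vafa invariants of local $\bP^2$, the linear ranges above are replaced by
$\delta<d^2/4$ (Theorem \ref{thm:GV}). Asymptotically this is half of all the genera that occur.

The proof treats the rows of the partitions in the topological vertex formula as free fermions.
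Each vertex becomes a determinant, and the partition function becomes a signed sum over systems
of cycles winding around the toric polygon.
Every term of low order contains one distinguished turn of a cycle, when turns are counted
with suitable signs. Cutting out this turn leaves a term of $\cI(a)$, and the sum over the ways
of putting it back gives the bracket in (\ref{eqn:WY}).
The expansion in cycles is familiar from the Fermi gas method of Mari\~no and Putrov \cite{MP}.
The resulting formula has the shape of a rank one wall-crossing term.
A wall-crossing relation for local $\bP^2$ involving sheaves of all ranks was obtained by
Toda \cite{Tod}, but we make no use of wall-crossing.

Section \ref{sec:Pre} collects the facts we need about toric surfaces and the vertex.
Section \ref{sec:Cycles} reduces the main formula to three combinatorial conditions.
These are verified for $\bP^2$ in Section \ref{sec:P2} and for general surfaces in
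Section \ref{sec:S}.
Section \ref{sec:GV} treats the Gopakumar--Vafa invariants and ends with a conjecture on the
precise range for surfaces other than $\bP^2$.

\section{Preliminaries on Local Toric Surfaces}\label{sec:Pre}

All series are Laurent series in $y^{1/2}$, and $\val$ denotes the lowest exponent of $y$.
For real $B$, we write $f\equiv g\pmod{y^B}$ if $\val(f-g)\ge B$.
Limits are taken coefficientwise. We put $(y)_k=\prod_{i=1}^k(1-y^i)$.

\subsection{Toric Fano surfaces}

Let $S$ be a smooth toric Fano surface with canonical class $K$.
Let $C_1,\dots,C_r$ be its invariant curves in cyclic order, and let $s_i=C_i^2\in\{-1,0,1\}$.
Then $-K=\sum C_i$ and $-K\cdot C_i=s_i+2$.
For a divisor class $T$ put $\chi(T)=1+T\cdot(T-K)/2$.
Constants implied by $O(\cdot)$ depend only on $S$.

The real vectors $x$ with $\sum x_iC_i=T$ form an affine plane.
Any two consecutive entries are coordinates on it, and if they are integers then so are all
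the entries. On this plane
\begin{equation}\label{eqn:Rel}
x_{i-1}+s_ix_i+x_{i+1}=T\cdot C_i .
\end{equation}
For ample $T$, the inequalities $x_i\ge0$ cut out the polygon of $T$. It has $r$ sides and
contains $\chi(T)$ lattice points.

\begin{lemma}\label{lm:Polygon}
Suppose $T\cdot C_i\ge m>0$ for all $i$, and $\sum x_iC_i=T$.
\begin{itemize}
\item[(a)] If $x$ lies in the polygon and $C_i\cap C_j=\emptyset$, then $x_i+x_j\ge m$.
\item[(b)] If $|x_i|\le R$ and $x_{i\pm1}\ge-R$, then $x_j\ge m-O(R)$ for $j\ne i-1,i,i+1$.
\item[(c)] If $|x_i|,|x_{i+1}|\le R$, then $x_j\ge m-O(R)$ for $j\ne i,i+1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eqn:Rel}), $x_j$ equals $T\cdot C_{j\pm1}$ at the far ends of the two sides adjacent
to the side $x_j=0$. By convexity, $x_j\ge m$ at every vertex not on that side.
This gives (a). In (b), the point $x$ is within distance $O(R)$ of the side $x_i=0$,
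and $x_j\ge m$ on that side. Part (c) follows from (\ref{eqn:Rel}) and (b).
\end{proof}

\subsection{The partition function}

For partitions $\mu,\nu$ let $\kappa_\mu=\sum_j\mu_j(\mu_j-2j+1)$ and
$$W_{\mu,\nu}=s_\mu(q^\rho)\,s_\nu(q^{\mu+\rho}),\qquad
q^{\mu+\rho}=(q^{\mu_j-j+1/2})_{j\ge1},$$
where $s_\mu,s_\nu$ are Schur functions.
The generating series of disconnected Gromov--Witten invariants of the total space of $K$,
without the contributions of constant maps, is
\begin{equation}\label{eqn:Z}
Z=\sum_\beta I(\beta)t^\beta=\sum_{\mu^1,\dots,\mu^r}\ \prod_{i=1}^r
(-1)^{s_i|\mu^i|}q^{s_i\kappa_{\mu^i}/2}\,W_{\mu^i,\mu^{i+1}}\,t^{|\mu^i|C_i}.
\end{equation}
This formula was proposed in \cite{AMV,Iqb} and proved in \cite{Zho1,LLZ}; see also \cite{LLLZ}.
We normalize its coefficients by
$$\cI(\beta)=(-1)^{K\cdot\beta}y^{\beta\cdot(\beta+K)/2}I(\beta).$$

\subsection{The vertex as a determinant}

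Zhou \cite{Zho2} expressed $W_{\mu,\nu}$ as a matrix element of a free fermion operator.
We use a version with finitely many fermions.
Let $W^{(N)}_{\mu,\nu}$ be obtained by keeping only the first $N$ variables in both Schur
functions, so that $W^{(N)}_{\mu,\nu}\to W_{\mu,\nu}$.
Put $x_j=\mu_j-j+1$ and $x'_j=\nu_j-j+1$.
Writing both Schur polynomials as quotients of alternants gives, for large $N$,
\begin{equation}\label{eqn:Det}
W^{(N)}_{\mu,\nu}=\frac{y^{(|\mu|+|\nu|)/2+v_N}}{\Delta_N}
\det\big(q^{x_jx'_k}\big)_{j,k=1}^N,
\end{equation}
where $v_N=\sum_{j=0}^{N-1}j^2$ and $\Delta_N=\prod_{1\le j<k\le N}(1-y^{k-j})$.
Note that $\Delta_N/\Delta_{N-1}\to E$, and that
$\kappa_\mu=\sum_{j\le N}x_j^2-v_N-|\mu|$.

\section{The Partition Function as a Sum over Cycles}\label{sec:Cycles}

\subsection{Configurations}

An \emph{$N$-configuration} $\omega$ consists of $N$-element sets
$X_1,\dots,X_r\subset\bZ_{\ge1-N}$ and bijections $X_i\to X_{i+1}$, with $i$ taken modulo $r$.
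We call the elements of the sets \emph{particles} and the arrows $p\to z$ \emph{links}.
Write $X_i=\{\mu^i_j-j+1\}_{j\le N}$ with $\mu^i$ a partition.
The \emph{class} of $\omega$ is $\beta=\sum|\mu^i|C_i$.

The links form cycles whose lengths are multiples of $r$.
A cycle is \emph{short} if its length is $r$, and \emph{long} otherwise.
Let $\sgn\omega$ be the product of the signs of the $r$ bijections of ordered sets.
Equivalently, each cycle of length $kr$ contributes a factor $(-1)^{k-1}$. Put
$$Q(\omega)=\sum_i\sum_{x\in X_i}\frac{s_ix^2}{2}+\sum_{p\to z}pz,\qquad
L(\omega)=\frac{\beta^2+K^2v_N}{2}-Q(\omega).$$
Substituting (\ref{eqn:Det}) in (\ref{eqn:Z}) and expanding the determinants, we get
\begin{equation}\label{eqn:Gas}
\cI(\beta)=\lim_{N\to\infty}\Delta_N^{-r}\sum_{\omega\text{ of class }\beta}
\sgn\omega\cdot y^{L(\omega)}.
\end{equation}

Let $\lambda_j=\sum_i\mu^i_jC_i$.
By the rearrangement inequality, for fixed sets $L$ is smallest when all the bijections
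preserve order. In that case $Q=\frac12\sum_j(\lambda_j+(j-1)K)^2$.
For any ample class $H$ we have $0\le\lambda_j\cdot H\le\lambda_1\cdot H$, and
$\lambda_j^2\le(\lambda_j\cdot H)^2/H^2$ by the Hodge index theorem.
Since $K\cdot\lambda_j\le0$, it follows that
\begin{equation}\label{eqn:Hodge}
L(\omega)\ge\frac{\beta^2}2-\sum_j\frac{\lambda_j^2}2
\ge\frac{\beta^2}2-\frac{(\lambda_1\cdot H)(\beta\cdot H)}{2H^2}
\ge\frac{\beta^2}2-\frac{(\beta\cdot H)^2}{2H^2}.
\end{equation}

\subsection{Windows}

A \emph{window} is a short cycle, or a string of $r$ consecutive particles in a long cycle.
It contains one particle $x_i$ from each $X_i$, and its class is $T=\sum x_iC_i$.
In a long cycle we write a window and its two neighbours as
\begin{equation}\label{eqn:Window}
p\to[\,u\to\cdots\to v\to w\,]\to z,\qquad \alpha=u-z,\quad\alpha'=w-p .
\end{equation}
Here $p,w\in X_i$ and $u,z\in X_{i+1}$ for some $i$, and $\alpha,\alpha'\ne0$.
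The \emph{index} $\ind$ of the window is $1$ if $\alpha,\alpha'>0$, it is $-1$ if
$\alpha,\alpha'<0$, and it is $0$ otherwise. A short cycle has index $1$.

The next window along the cycle has class $T-\alpha C_{i+1}$, and the previous one has class
$T-\alpha'C_i$. So the windows of index $1$ and $-1$ are the local maxima and minima of
$T\cdot H$, for any ample $H$. In particular:
\begin{itemize}
\item[($*$)] If the windows of a long cycle on which $T\cdot H$ is above a given level form
one nonempty proper arc, then their indices add up to $1$.
\end{itemize}

Now delete a window, and in the case (\ref{eqn:Window}) add the link $p\to z$.
The result $\omega'$ is called a \emph{background}.
It consists of $(N-1)$-element sets $X'_i=\{\nu^i_j-j\}_{j<N}\subset\bZ_{\ge1-N}$ and
bijections between them.
Adding $1$ to all its particles gives an $(N-1)$-configuration.
This defines $\sgn\omega'$, $L(\omega')$ and the class $\gamma=\sum|\nu^i|C_i$ of $\omega'$.
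We have $T=\beta-\gamma$, and we put $|\nu|=\sum_i|\nu^i|$.

Evaluating $Q$ on the unshifted particles, one finds
$$Q(\omega)=\frac{T^2}2+Q(\omega')-\alpha\alpha',\qquad
L(\omega')=\frac{\gamma^2+K^2v_N}2+K\cdot\gamma-Q(\omega').$$
For a short cycle the term $\alpha\alpha'$ is omitted, here and below. Hence
\begin{equation}\label{eqn:Remove}
L(\omega)=\Lambda(\omega')+\alpha\alpha',\qquad
\Lambda(\omega'):=\gamma\cdot(\beta-K-\gamma)+L(\omega').
\end{equation}
Also $\sgn\omega=\sgn\omega'$ for a short cycle, and $\sgn\omega=-\sgn\omega'$ for a long one.

\subsection{Insertions}

Fix $\beta$ and a background $\omega'$ of class $\gamma$.
An integer is \emph{free} at position $i$ if it is at least $1-N$ and does not lie in $X'_i$.
Adding a box of content $j$ to $\nu^i$ moves a particle from $j-1$ to $j$. So
\begin{equation}\label{eqn:Free}
\sum_{x\text{ free at }i}\zeta^x=\frac1{1-\zeta}+(1-\zeta)b_i(\zeta),\qquad
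b_i(\zeta)=\sum_{\square\in\nu^i}\zeta^{\mathrm{content}(\square)-1}.
\end{equation}
Free integers are at least $-|\nu^i|$, and all other integers are at most
$\max X'_i\le|\nu^i|-1$.
Let $P(\omega')$ be the number of vectors $x$ with all entries free and
$\sum x_iC_i=\beta-\gamma$. It counts the ways of adding a short cycle.

An \emph{insertion} consists of a background, one of its links $p\to z$, and two arbitrary
integers $u,w$. These determine the whole string (\ref{eqn:Window}), by the requirement that
its class be $\beta-\gamma$. The entries of the string need not be free.
The weight of the insertion is
$$\wt=\sgn\omega'\cdot y^{\Lambda(\omega')+\alpha\alpha'}.$$
We use two kinds of insertions.
\begin{itemize}
\item \emph{Type I}: $u$ and $w$ are free and $\alpha\alpha'>0$.
It has an index $\pm1$ as above. It is \emph{blocked} if some other entry is not free.
\item \emph{Type II}: $u$ is free, $w$ is not free and $\alpha<0$; or symmetrically,
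$w$ is free, $u$ is not free and $\alpha'<0$.
\end{itemize}
For a fixed background, the sum of the weights of either type converges.

Suppose an insertion has $w$ free, $\alpha'>0$ and $v$ not free.
Let $p'\to p$ be the preceding link of $\omega'$.
We can \emph{slide} the brackets by one step:
\begin{equation}\label{eqn:Slide}
p'\to p\to[\,u\cdots v\to w\,]\to z\quad\longmapsto\quad
p'\to[\,p\to u\cdots v\,]\to w\to z .
\end{equation}
The new background has $w$ in place of $p$, so its class is $\gamma+\alpha'C_i$.
Sliding is a bijection from the insertions just described onto the type II insertions of the
first kind.
It preserves the weight. Indeed the cycle lengths of the background are unchanged, and
by (\ref{eqn:Remove}) the exponent depends only on $Q$ of the spliced cycles.
(The identity (\ref{eqn:Remove}) is algebraic and does not require the entries to be free.)
Sliding in the opposite direction gives the second kind.

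\subsection{Summation at one vertex}

Fix the sets $X=X'_i$ and $X'=X'_{i+1}$ of a background.
For a function $F$ of a bijection $\sigma:X\to X'$ put
$$\langle F\rangle=\frac{\sum_\sigma\sgn\sigma\cdot q^{\sum_pp\,\sigma(p)}F(\sigma)}
{\det(q^{pz})_{p\in X,\,z\in X'}}.$$

\begin{lemma}\label{lm:Vertex}
Summing over the insertions in the links from $X$ to $X'$, we have
$$\Big\langle-\sum_{\mathrm{type\ I}}\ind\cdot y^{\alpha\alpha'}
+\sum_{\mathrm{type\ II}}y^{\alpha\alpha'}\Big\rangle=|\nu^i|+|\nu^{i+1}|-G_N,$$
where $G_N\to G$ as $N\to\infty$ with $\nu^i$ and $\nu^{i+1}$ fixed.
\end{lemma}

\begin{proof}
\emph{Step 1: the sum for finite $N$.}
Let $\phi$ be the indicator function of the free integers at the relevant position.
Let $[\,\cdot\,]$ denote the truth value of a condition.
The coefficient of $y^{\alpha\alpha'}$ on the left is
$$c=-\phi(u)\phi(w)+\phi(w)[\alpha'<0]+\phi(u)[\alpha<0].$$
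Define $c_0$ by the same formula, with $\phi$ replaced by the indicator function $\psi$ of
$\bZ_{\ge1-N}$. Then
$$c-c_0=\psi(u)\psi(w)-\phi(u)\phi(w)-[w\in X][\alpha'<0]-[u\in X'][\alpha<0].$$

Fix $u$, $w$ and $p$, and consider the link starting at $p$.
Since $q^{pz}y^{\alpha\alpha'}=q^{u(p-w)}q^{wz}$, the numerator of
$\langle y^{\alpha\alpha'}\rangle$ is $q^{u(p-w)}$ times the determinant with row $p$ replaced
by $(q^{wz})_z$.
So $\langle y^{\alpha\alpha'}\rangle=[w=p]$ when $w\in X$, and symmetrically when $u\in X'$.
It follows that for each $(u,w)$,
$$\Big\langle\sum_{p\to z}(c-c_0)y^{\alpha\alpha'}\Big\rangle=\psi(u)\psi(w)-\phi(u)\phi(w).$$

We combine this with the terms of $c_0$ having $\alpha\alpha'=0$.
Among these, $c_0=-1$ on the hook $\{u=z,\,w\ge p\}\cup\{w=p,\,u\ge z\}$, and $c_0=0$ elsewhere.
Thus for fixed $\sigma$ we must sum over $(u,w)$ the quantity
$$\psi(u)\psi(w)-\phi(u)\phi(w)-\#\{\text{links whose hook contains }(u,w)\}.$$
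For $u\in X'$ and $w$ free it equals $[w<\sigma^{-1}(u)]$, and these terms add up to $|\nu^i|$.
Likewise the terms with $w\in X$ and $u$ free add up to $|\nu^{i+1}|$.
With $M=N-1$, the terms with $u\in X'$ and $w\in X$ add up to $M^2-(M(M+1)-M)=0$.
All other terms vanish.

If $\alpha,\alpha'>0$ then $c_0=-1$. If $\alpha\alpha'<0$ then $c_0=0$.
If $\alpha,\alpha'<0$ then $c_0=1-[u,w\le-N]$.
This proves the formula, with
$$G_N=\sum_{u,w\le-N}\Big\langle\sum_{p\to z}y^{(z-u)(p-w)}\Big\rangle .$$

\emph{Step 2: the limit does not depend on the partitions.}
List $X$ as $x_1>\dots>x_M$ and $X'$ as $x'_1>\dots>x'_M$.
Choose numbers $f_l$ with $f_l-f_{l+1}=(x_l-x_{l+1})(x'_l+x'_{l+1})/2$, and put
$$e_{jk}=f_j-f_k-(x_j-x_k)x'_k .$$
The matrix $A=(y^{e_{jk}})$ is obtained from $(q^{x_jx'_k})$ by rescaling rows and columns.
We have
$$e_{jk}=\sum_{\min(j,k)\le l<\max(j,k)}(x_l-x_{l+1})
\left|\frac{x'_l+x'_{l+1}}2-x'_k\right|\ \ge\ \frac{(j-k)^2}2,$$
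with equality when $j$ and $k$ exceed the lengths of both partitions. Moreover
$$G_N=\sum_{j,k}A_{jk}(A^{-1})_{kj}\sum_{u,w\le-N}y^{(x'_k-u)(x_j-w)},\qquad
A^{-1}=\sum_{m\ge0}(1-A)^m .$$
The sum over $u,w$ has valuation at least $(M-j+1)(M-k+1)$.
So modulo a fixed power $y^B$, only entries of $A$ with both indices greater than $M-3B$ matter.
Hence it suffices to find the limit for empty partitions.

\emph{Step 3: empty partitions.}
Write $w=-N-j$ and $u=-N-k$ with $j,k\ge0$.
The substitution $x\mapsto-N-x$ preserves $X=X'=\{-1,\dots,-M\}$ and the averages
$\langle\,\cdot\,\rangle$, and it sends $(w,u)$ to $(j,k)$.
Expanding a bordered determinant and using (\ref{eqn:Det}), we get
\begin{align*}
1-\Big\langle\sum_{p\to z}y^{(z-k)(p-j)}\Big\rangle
&=y^{jk}\,\frac{\det(q^{pz})_{p\in X\cup\{j\},\,z\in X'\cup\{k\}}}
{\det(q^{pz})_{p\in X,\,z\in X'}}\\
&=\frac{\Delta_N}{\Delta_{N-1}}\,y^{jk-(j+k)/2}\,W^{(N)}_{(j),(k)}
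\ \longrightarrow\ \frac E{(y)_j}\sum_{l=0}^k\frac{y^{l(j+1)}}{(y)_l}.
\end{align*}
The last step is the definition of $W$, together with $s_{(l)}(1,y,y^2,\dots)=1/(y)_l$.
The average on the left has valuation at least $(j+1)(k+1)$, so we may pass to the limit term
by term. Using Euler's identity $\sum_ly^{lm}/(y)_l=(y)_{m-1}/E$ twice, we obtain
$$\lim G_N=\sum_{j,k\ge0}\frac E{(y)_j}\sum_{l>k}\frac{y^{l(j+1)}}{(y)_l}
=E\sum_{l\ge1}\frac{l\,y^l}{(y)_l}\sum_{j\ge0}\frac{y^{lj}}{(y)_j}
=\sum_{l\ge1}\frac{l\,y^l}{1-y^l}=G. \qedhere$$
\end{proof}

\subsection{A criterion}

Fix $\beta$, an ample class $H$, and real numbers $\theta$ and $B$.
Call a background, or an insertion in it, \emph{admissible} if $\gamma\cdot H<\theta$.
Call a window \emph{high} if deleting it leaves an admissible background.

\begin{proposition}\label{prop:Criterion}
Suppose the following hold for all large $N$.
\begin{itemize}
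\item[(A)] In every configuration of class $\beta$ with $L<B$, the indices of the high windows
add up to $1$.
\item[(B)] Summing over admissible insertions,
$\sum_{\mathrm{blocked}}\ind\cdot\wt\equiv\sum_{\mathrm{type\ II}}\wt\pmod{y^B}$.
\item[(C)] $P(\omega')=\chi(\beta-\gamma)+\sum_is_i|\nu^i|$ for every admissible background.
\end{itemize}
Then, summing over effective classes $\gamma$ including $0$,
$$\cI(\beta)\equiv\frac1{E^r}\sum_{\gamma\cdot H<\theta}y^{\gamma\cdot(\beta-K-\gamma)}
\big[\chi(\beta-\gamma)-K\cdot\gamma-rG\big]\,\cI(\gamma)\pmod{y^B}.$$
\end{proposition}

\begin{proof}
By (A), modulo $y^B$ we may replace the sum in (\ref{eqn:Gas}) by a sum over configurations
with a marked high window, weighted by its index.
Delete the marked window and apply (\ref{eqn:Remove}). The sum becomes
$$\sum_{\omega'}\sgn\omega'\cdot y^{\Lambda(\omega')}P(\omega')
-\sum_{\mathrm{type\ I}}\ind\cdot\wt+\sum_{\mathrm{blocked}}\ind\cdot\wt,$$
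taken over admissible backgrounds and insertions.
By (B) we may replace the last sum by the sum over type II.

Now fix the partitions $\nu^i$. There are finitely many choices, independent of $N$ for
large $N$. The sum over the bijections factors over the $r$ vertices.
By (C) and Lemma \ref{lm:Vertex}, the total is $\sum\sgn\omega'\cdot y^{\Lambda(\omega')}$
times a factor which tends to
$$\chi(\beta-\gamma)+\sum_i(s_i+2)|\nu^i|-rG=\chi(\beta-\gamma)-K\cdot\gamma-rG.$$
Divide by $\Delta_N^r$, and use (\ref{eqn:Gas}) for $\gamma$ and $\Delta_N/\Delta_{N-1}\to E$.
\end{proof}

\section{The Leading Terms for Local $\bP^2$}\label{sec:P2}

Let $S=\bP^2$, so that $r=3$ and $s_i=1$. We identify classes with their degrees.
For $\beta=d\ge0$ take
$$H=1,\qquad\theta=\frac{d+3}2,\qquad B=\theta^2,\qquad\tau=\frac{d-3}2 .$$
A window is high when the sum $T$ of its three particles exceeds $\tau$.
For an admissible background of degree $a$ put $\delta=\theta-a=T-\tau>0$.
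By (\ref{eqn:Hodge}) we have $L(\omega')\ge0$. Therefore
\begin{equation}\label{eqn:Gap}
\Lambda(\omega')\ge B-\delta^2,\qquad \sum_i\max X'_i\le a-3=\tau-\delta .
\end{equation}

\subsection{The high windows}

\begin{lemma}\label{lm:A}
Condition {\rm(A)} holds.
\end{lemma}

\begin{proof}
Let $L(\omega)<B$, and choose a window with the largest sum $T$.
If it lies in a long cycle, write this part of the cycle as
$$p'\to p\to[\,u\to v\to w\,]\to z\to z'.$$
Then $\alpha,\alpha'>0$.
Deleting the window creates the windows $(p',p,z)$ and $(p,z,z')$.
Their sums are smaller than those of $(p',p,u)$ and $(w,z,z')$, by $\alpha$ and $\alpha'$
respectively.

We first show that $T>\tau$.
Repeatedly deleting a window with the largest sum gives numbers $T=T_1\ge\dots\ge T_N$ with
$Q(\omega)\le\frac12\sum T_j^2$.
After $k$ deletions, each set has $N-k$ distinct elements, all at least $1-N$. So
$$T_1+\dots+T_k\le d-3\binom k2,$$
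with equality for $k=N$.
If $T\le\tau$, then $(T_j)$ is majorized by $(\tau,\tau,-6,-9,\dots,-3(N-1))$.
By convexity $L(\omega)\ge(d^2+9)/2-\tau^2=B$, a contradiction.

So the chosen window is high. By (\ref{eqn:Gap}), every window disjoint from it has sum at most
$\tau-\delta$. If it is a short cycle, we are done.
Otherwise the only windows which can be high are
$$(p',p,u),\quad(p,u,v),\quad(u,v,w),\quad(v,w,z),\quad(w,z,z').$$
The last two have sums $\tau+\delta-\alpha$ and at most $\tau-\delta+\alpha'$.
If $(w,z,z')$ is high and $(v,w,z)$ is not, then $\alpha\ge\delta$ and $\alpha'>\delta$.
This gives $L(\omega)>B$ by (\ref{eqn:Remove}) and (\ref{eqn:Gap}), which is impossible.
The same argument applies on the other side.
Hence the high windows form one proper arc, and ($*$) applies.
\end{proof}

\subsection{Counting the insertions}

\begin{lemma}\label{lm:BC}
Conditions {\rm(B)} and {\rm(C)} hold.
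\end{lemma}

\begin{proof}
In a blocked insertion, $v$ is not free. By (\ref{eqn:Gap}),
$$\alpha+\alpha'=T-(v+p+z)\ge2\delta .$$
So the index is $1$. If $\alpha,\alpha'\ge\delta$, the weight vanishes modulo $y^B$.
Otherwise exactly one of $\alpha,\alpha'$ is less than $\delta$.

If $\alpha'<\delta$, the slide (\ref{eqn:Slide}) gives a type II insertion whose background has
degree $a+\alpha'<\theta$. So it is admissible.
Conversely, undo the slide on an admissible type II insertion of the first kind.
Then $0<\alpha'<\delta$. Applying (\ref{eqn:Gap}) to the background which contains $w$ gives
$$v+w+\max X'_{i+1}<\tau<u+v+w .$$
Thus $u$ is free and $\alpha>0$, and we have an admissible blocked insertion.
The case $\alpha<\delta$ corresponds in the same way to the second kind. This proves (B).

By (\ref{eqn:Free}), $P(\omega')$ is the coefficient of $\zeta^T$ in
$$\frac1{(1-\zeta)^3}+\frac{b_1+b_2+b_3}{1-\zeta}
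+(1-\zeta)\sum_{i<j}b_ib_j+(1-\zeta)^3b_1b_2b_3 .$$
We have $\deg b_i\le|\nu^i|-2$ and $T\ge a-2\ge-2$.
So the last two terms do not contribute, and $P(\omega')=\binom{T+2}2+a$. This proves (C).
\end{proof}

\subsection{The conjecture of Wang and Yang}

\begin{theorem}\label{thm:P2}
For local $\bP^2$ and every $d\ge0$,
$$\cI(d)\equiv\frac1{E^3}\sum_{0\le a<(d+3)/2}y^{a(d+3-a)}
\left[\binom{d-a+2}2+3a-3G\right]\cI(a)\pmod{y^{(d+3)^2/4}}.$$
In particular {\rm(\ref{eqn:WY})} holds for all $d$ and $k$.
\end{theorem}

\begin{proof}
The congruence follows from Proposition \ref{prop:Criterion} and Lemmas \ref{lm:A}
and \ref{lm:BC}.
To deduce (\ref{eqn:WY}), note that $k(d+3-k)\le(d+3)^2/4$ and $\val\cI(a)\ge0$.
Every $a$ which occurs in just one of the two sums satisfies $a(d+3-a)\ge k(d+3-k)$.
\end{proof}

\begin{remark}
For $d=1$ we have $\cI(1)=3/(1-y)^2$, while the right side is
$3+6y+9y^2+12y^3+0\cdot y^4+\cdots$. So the exponent $(d+3)^2/4$ cannot be raised in general.
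\end{remark}

\section{The Leading Terms for Toric Fano Surfaces}\label{sec:S}

Let $S$ be any toric Fano surface. Let $\beta$ be ample, and put
$$\ell=\ell(\beta)=\min_i\beta\cdot C_i .$$
At a vertex of the polygon of $\beta$ some entry is at least $\ell$, so $\beta^2\ge\ell^2$.
Let $c>0$ be a sufficiently small constant depending on $S$, and assume $c\ell\ge1$. Take
$$H=\beta,\qquad B=c\ell^2,\qquad\theta=14B<\beta^2/2 .$$
By (\ref{eqn:Hodge}) and the Hodge index theorem, a background with
$\gamma\cdot\beta\le\beta^2/2$ satisfies
\begin{equation}\label{eqn:Lambda}
\Lambda(\omega')\ge\gamma\cdot\beta-\frac{(\gamma\cdot\beta)^2}{\beta^2}
\ge\frac{\gamma\cdot\beta}2 .
\end{equation}
Since $\gamma\cdot\beta\ge\ell|\nu|$, an admissible background satisfies
\begin{equation}\label{eqn:Small}
|\nu|=O(c\ell),\qquad T\cdot C_i=\beta\cdot C_i+O(c\ell).
\end{equation}
In particular $T=\beta-\gamma$ is ample.

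\subsection{The high windows}

\begin{lemma}\label{lm:AS}
Condition {\rm(A)} holds.
\end{lemma}

\begin{proof}
Let $L(\omega)<B$. By (\ref{eqn:Hodge}), $(\beta-\lambda_1)\cdot\beta<2B$.
So fewer than $2c\ell$ boxes lie outside the first rows of the partitions $\mu^i$.
Call $\max X_i$ the \emph{top} of $X_i$, and call $\max X_i-x$ the \emph{depth} of $x\in X_i$.
A window whose particles have depths $h_i$ leaves a background of class
\begin{equation}\label{eqn:Depth}
\gamma=\beta-\lambda_1+\sum_ih_iC_i .
\end{equation}
Suppose the tops of two adjacent sets are not linked to each other, but to particles of depths
$h$ and $h'$. Uncrossing these two links lowers $L$ by $hh'$.
Since $L\ge0$ on configurations of class $\beta$, we must have
\begin{equation}\label{eqn:Cross}
hh'<B .
\end{equation}

Put $d_i=|\mu^i|$. Call $i$ \emph{large} if $d_i\ge\ell/3$, and \emph{small} otherwise.
There are at most two small indices, and if there are two they are adjacent.
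This follows from Lemma \ref{lm:Polygon}(a) if $r\ge4$, and from $\sum d_i=\ell$ if $r=3$.
For large $i$, every particle of $X_i$ other than the top has depth at least
$d_i-4c\ell\ge d_i/2\ge\ell/6$.
By (\ref{eqn:Cross}), the tops of the large sets are linked into a path $\Pi$, or into a short
cycle $\Pi$ if all indices are large.
By (\ref{eqn:Depth}), every high window contains $\Pi$, because $\ell^2/6>\theta$.

Complete $\Pi$ to a window as follows.
If there are two small indices, add the predecessor and the successor of $\Pi$.
If there is one, extend $\Pi$ at the end $j$ with the greater $d_j$.
Each added particle lies in a small $X_i$ and is linked to the top of a large $X_j$.
By (\ref{eqn:Rel}) we have $\beta\cdot C_i\le3d_j$, and by (\ref{eqn:Cross}) we have
$h_id_j/2<B$. So $h_i\,\beta\cdot C_i<6B$.
Now (\ref{eqn:Depth}) gives $\gamma\cdot\beta<14B$, and this window is high.

If it is a short cycle, it is the only high window.
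Otherwise $\Pi$ lies in just two or three consecutive windows, and in the latter case we have
shown that the middle one is high. So ($*$) applies.
\end{proof}

\subsection{Counting the insertions}

\begin{lemma}\label{lm:BCS}
Conditions {\rm(B)} and {\rm(C)} hold.
\end{lemma}

\begin{proof}
Consider an admissible blocked insertion with $\val\wt<B$.
By (\ref{eqn:Lambda}), $\gamma\cdot\beta<2B$ and $\alpha\alpha'<B$.
If the index were $-1$, we would have $|u|,|w|\le|\nu|$.
Then all entries would be free by Lemma \ref{lm:Polygon}(c) and (\ref{eqn:Small}).
So the index is $1$, and one of $\alpha,\alpha'$ is less than $\sqrt c\,\ell$.

Suppose $\alpha'<\sqrt c\,\ell$. Then $|w|=O(\sqrt c\,\ell)$.
If $v$ were free, all entries would be free by Lemma \ref{lm:Polygon}(b).
So $v$ is not free, and by (\ref{eqn:Rel}),
\begin{equation}\label{eqn:u}
u=T\cdot C_i-s_iw-v\ge\beta\cdot C_i-O(\sqrt c\,\ell).
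\end{equation}
Thus $\alpha\ge\beta\cdot C_i/2>\sqrt c\,\ell$.
Also $(\gamma+\alpha'C_i)\cdot\beta<2B+2\alpha\alpha'<\theta$.
So the slide (\ref{eqn:Slide}) gives an admissible type II insertion.

Conversely, undo the slide on an admissible type II insertion of the first kind.
The result is admissible, and by (\ref{eqn:Small}) both $\alpha'$ and $|w|$ are $O(c\ell)$.
Then (\ref{eqn:u}) shows that $u$ is free and $\alpha>0$.
So the result is a blocked insertion with $\alpha'<\sqrt c\,\ell$.
The case $\alpha<\sqrt c\,\ell$ is symmetric, and (B) follows.

For (C), use (\ref{eqn:Free}) to write the indicator function of the free integers at
position $i$ as $[x\ge0]+\varepsilon_i(x)$.
Here $\varepsilon_i$ is supported on $|x|\le|\nu^i|$, and
$$\sum_x\varepsilon_i(x)=0,\qquad\sum_xx\,\varepsilon_i(x)=-|\nu^i| .$$
Expand the product over $i$, and sum over the integer vectors of class $T$.
The term with no $\varepsilon$ gives $\chi(T)$.
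By Lemma \ref{lm:Polygon}(b) and (\ref{eqn:Rel}), the term with only $\varepsilon_i$ gives
$$\sum_x\varepsilon_i(x)(T\cdot C_i-s_ix+1)=s_i|\nu^i| .$$
By Lemma \ref{lm:Polygon}(c), the term with only $\varepsilon_i\varepsilon_{i+1}$ gives
$(\sum\varepsilon_i)(\sum\varepsilon_{i+1})=0$.
All remaining terms have empty support, by parts (b) and (c) of the same lemma.
\end{proof}

\subsection{The structure formula}

\begin{theorem}\label{thm:S}
For every toric Fano surface $S$ there is a constant $c>0$ with the following property.
For every ample class $\beta$ with $\ell(\beta)\ge1/c$,
$$\cI(\beta)\equiv\frac1{E^r}\sum_{\gamma\cdot\beta<\beta^2/2}y^{\gamma\cdot(\beta-K-\gamma)}
\big[\chi(\beta-\gamma)-K\cdot\gamma-rG\big]\,\cI(\gamma)\pmod{y^{c\,\ell(\beta)^2}},$$
where $\gamma$ runs over effective classes, including $0$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:Criterion} and Lemmas \ref{lm:AS} and \ref{lm:BCS} give the congruence
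with the sum restricted to $\gamma\cdot\beta<\theta$.
The other terms vanish modulo $y^B$ by (\ref{eqn:Lambda}).
\end{proof}

\section{The Leading Gopakumar--Vafa Invariants}\label{sec:GV}

\subsection{Passing to connected invariants}

The Gopakumar--Vafa invariants are defined by
$$\log Z=\sum_{\beta\ne0}\sum_{g\ge0}\sum_{k\ge1}\frac{(-1)^{g-1}n^g_\beta}k\,
(y^{k/2}-y^{-k/2})^{2g-2}\,t^{k\beta}.$$
They are integers, and for each $\beta$ only finitely many are nonzero \cite{Pen,Kon}.
Let $g(\beta)=1+\beta\cdot(\beta+K)/2$.
Put $z_\gamma=y^{-\gamma^2/2}\cI(\gamma)$ and
$\mathbf t^\gamma=(-1)^{K\cdot\gamma}y^{-K\cdot\gamma/2}t^\gamma$, so that
$Z=\sum z_\gamma\mathbf t^\gamma$.
Define rational functions $U_\xi$ and $V_\xi$ of $y$ by
\begin{align*}
\sum_\xi U_\xi\,y^{-\xi^2/2}\mathbf t^\xi
&=\frac1Z\sum_\gamma y^{-K\cdot\gamma}z_\gamma\mathbf t^\gamma,\\
\sum_\xi V_\xi\,y^{-\xi^2/2}\mathbf t^\xi
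&=\frac1Z\sum_\gamma(-K\cdot\gamma)\,y^{-K\cdot\gamma}z_\gamma\mathbf t^\gamma .
\end{align*}
They involve only the classes $\gamma$ for which $\xi-\gamma$ is effective.

\begin{theorem}\label{thm:GV}
The congruence
\begin{multline*}
\sum_g(-1)^{g-1+K\cdot\beta}\,n^g_\beta\,y^{g(\beta)-g}(1-y)^{2g-2}\\
\equiv\frac1{E^r}\sum_{\xi\cdot\beta<\beta^2/2}y^{\xi\cdot(\beta-\xi)}
\big[(\chi(\beta-\xi)-rG)\,U_\xi+V_\xi\big]\pmod{y^B}
\end{multline*}
holds in the following cases.
\begin{itemize}
\item[(i)] $S=\bP^2$, $\beta=d\ge1$ and $B=d^2/4$.
\item[(ii)] $S$ is a toric Fano surface, $\beta$ is ample with $\ell(\beta)\ge1/c'$, and
$B=c'\ell(\beta)^2$. Here $c'>0$ is a constant depending only on $S$.
\end{itemize}
It determines $n_\beta^{g(\beta)-\delta}$ for all $\delta<B$.
\end{theorem}

\begin{proof}
Put $e(\gamma)=\gamma\cdot\beta/\beta^2$.
By (\ref{eqn:Hodge}) and the Hodge index theorem, both $z_\gamma$ and $y^{-\gamma^2/2}$ have
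valuation at least $-e(\gamma)^2\beta^2/2$.
Consider a product of such factors whose classes add up to $\beta$ and all have $e\ge0$.
If $e_{\max}$ is the largest value of $e$ among them, then
\begin{equation}\label{eqn:Product}
\val\big(y^{\beta^2/2}\cdot\text{product}\big)\ge(1-e_{\max})\beta^2/2 .
\end{equation}
In particular $y^{\beta^2/2}[\mathbf t^\beta]\log Z$ has nonnegative valuation.
Apply this to the classes $\beta/k$ and use M\"obius inversion.
The terms with $k\ge2$ then have valuation at least $(1-1/k)\beta^2/2\ge B$ in the normalization
of the theorem. So its left side is congruent to $y^{\beta^2/2}[\mathbf t^\beta]\log Z$.
By (\ref{eqn:Product}), only monomials containing a factor with $e>1-2B/\beta^2\ge1/2$ matter,
and that factor is unique. Hence the left side is congruent to
\begin{equation}\label{eqn:Linear}
y^{\beta^2/2}\sum_{\eta\cdot\beta<2B}z_{\beta-\eta}\,[\mathbf t^\eta]Z^{-1}.
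\end{equation}

Let $\beta'=\beta-\eta$ and $T=\beta'-\gamma$. Theorems \ref{thm:P2} and \ref{thm:S} give
$$z_{\beta'}\equiv\frac1{E^r}\sum_{\gamma\cdot\beta'<\beta'^2/2}y^{-T^2/2-K\cdot\gamma}
\big[\chi(T)-K\cdot\gamma-rG\big]z_\gamma\pmod{y^{B'-\beta'^2/2}}.$$
In case (i) we take $B'=\beta'^2/4$.
In case (ii) we have $\ell(\beta')\ge\ell(\beta)/2$ for small $c'$, and we take $B'=B$.
Substitute this in (\ref{eqn:Linear}). With $e=e(\eta)<1/2$, the error has valuation at least
$B'+e(1-e)\beta^2$. This is at least $B$ in both cases.

We now have a sum over pairs $(\eta,\gamma)$.
We claim that its range contains all pairs with $(\eta+\gamma)\cdot\beta<2B$, and that the other
pairs contribute $0$ modulo $y^B$.
In case (i) the inclusion is clear. The other pairs have $e(\eta),e(\gamma),e(T)\in[0,1/2]$, so
(\ref{eqn:Product}) applies.
In case (ii) we have $\gamma\cdot\beta'=(1+O(c'))\,\gamma\cdot\beta$ and
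$\beta'^2=(1+O(c'))\beta^2$.
This gives the inclusion, as well as $e(\gamma)\le2/3$ and $e(\eta)\le1/3$.
So (\ref{eqn:Product}) applies again.

The range $e(\eta+\gamma)<1/2$ has the same two properties, by (\ref{eqn:Product}).
We may therefore sum over this range instead.
Collecting the terms with $\eta+\gamma=\xi$ gives the congruence.
The last assertion holds because the left side is triangular in the $n^g_\beta$.
\end{proof}

For local $\bP^2$ one has $U_0=1$, $V_0=0$, and
$$U_1=-\frac{3(1-y^3)}{(1-y)^2},\qquad V_1=\frac{9y^3}{(1-y)^2}.$$
The terms $\xi=0,1$ are those in the formula of Guo and Zhou \cite{GZ}.
For $d=4$, the right side is $15+42y+117y^2+234y^3$ modulo $y^4$.
This gives the known values $n^g_4=15,-102,231,-192$ for $g=3,2,1,0$.

\subsection{A conjecture on the precise range}

We have not tried to optimize the constant in Theorem \ref{thm:S}.
Theorem \ref{thm:P2} suggests the following sharper statement, which we have proved only
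for $\bP^2$.

\begin{conjecture}
Let $\beta$ be a nef class on a toric Fano surface, and let $D=\beta-K$.
Then the congruence of Theorem \ref{thm:S}, with the sum taken over $\gamma\cdot D<D^2/2$,
holds modulo $y^{D^2/4}$.
\end{conjecture}

For the class $(1,1)$ on $\bP^1\times\bP^1$ we have $D^2/4=9/2$, and both sides begin with
$4+12y+28y^2+56y^3+100y^4$.

\end{document}
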